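\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Random polynomials of bounded degree]{A Short Proof of Irreducibility for Random Polynomials of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pham and Xu showed that a random monic integral polynomial of fixed degree is irreducible with high probability under a wide class of sparse, nonuniform and dependent coefficient distributions. We give a short proof of their general criterion and of its applications, with slightly better bounds. The proof varies one parameter at a time, and it replaces their contour integrals by a congruence between two exponents.
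\end{abstract}

\maketitle

\section{Introduction}

How likely is a random polynomial
\[
f(x)=x^d+a_{d-1}x^{d-1}+\dots+a_1x+a_0\in\Z[x],\qquad d\ge 2,
\]
to be irreducible over $\Z$? The question is usually asked in one of two regimes. In the first, the coefficients stay bounded and $d$ grows; see for instance \cite{BKK,BV}. In the second, $d$ stays bounded and the coefficients spread over more and more integers. This paper concerns the second regime, and its purpose is to simplify the proof of the theorems of Pham and Xu \cite{PX}.

\subsection{Background}
For independent coefficients uniform in $[-H,H]$, van der Waerden \cite{vdW} showed that the probability of reducibility tends to $0$, and Chela \cite{Chela} determined its asymptotics. Rivin \cite{Rivin} found a quick route to the bound $O(\log H/H)$. The constant term of a factor must divide $a_0$, and prescribing this term imposes a polynomial equation on the other coefficients. Bary-Soroker and Kozma \cite{BK} and Chern \cite{Chern} carried this idea over to other coefficient sets, subject to congruence conditions.

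Families in which most coefficients are frozen have also been studied. Cohen \cite{Cohen} treated them by the large sieve when the free coefficients range over a box. For many one-parameter families, M\"uller \cite{Muller} used Siegel's theorem to prove that only finitely many integral specializations are reducible.

Pham and Xu \cite{PX} extended Rivin's method to arbitrary supports and to dependent coefficients. Their main theorem \cite[Theorem 2.3]{PX} bounds the probability of reducibility under a non-degeneracy condition. Every application depends on verifying that condition, and this is the hardest part of their work \cite[Theorem 3.3]{PX}. It is done by locating and counting the complex roots of $f$ with the argument principle. We reprove both the criterion and the verification, using no result from \cite{PX}.

\subsection{Main Result}
For a discrete random variable $t$, put $\rho(t)=\max_z\P(t=z)$. Let $\tau(n)$ be the number of positive divisors of $n$, with $\tau(0)=0$. The general criterion is Theorem~\ref{thm:main} in Section~\ref{sec:criterion}. Here we state its applications, which are Theorems 1.1, 1.2 and 1.5 of \cite{PX}, in that order. Each explicit error term involving $2^d$ is smaller than the original by a factor of $d$.

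\begin{theorem}\label{thm:examples}
Let $H\ge3$ be an integer and let $P\in\Z[x]$ be nonzero. There is a constant $C(P)$, depending only on $P$, for which the following hold.
\begin{enumerate}
\item Sparse coefficients. Let $a_0,\dots,a_{d-1}$ be independent, with $a_0$ uniform on $\{P(n):n\in\Z,\ |n|\le H\}$ and each other $a_j$ uniform on some set of $H$ integers. Then
\[
\P(f\text{ is reducible})\le\frac{\deg P}{2H+1}+\frac{2^{d+1}(\log H)^{C(P)}}{H}.
\]
\item Nonuniform coefficients. Let $a_0,\dots,a_{d-1}$ be independent with the binomial law $B(H,p)$. If $d$ is fixed and $\min(Hp,H(1-p))\to\infty$, then $\P(f\text{ is reducible})\to0$.
\item Dependent coefficients. Let $a_0,t_1,\dots,t_{d-1}$ be independent, with $a_0$ as in \textup{(1)} and each $t_i$ uniform on some set of size $H$. Let $a_i=P_i(a_0,\dots,a_{i-1},t_i)$, where the polynomial $P_i$ has degree at most $L$ and has positive degree in $t_i$ whenever $a_0$ is given a nonzero value. Then
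\[
\P(f\text{ is reducible})\le\frac{\deg P}{2H+1}+\frac{2d(2L)^d(\log H)^{C(P)}}{H}.
\]
\end{enumerate}
\end{theorem}

Only a few coefficients need to be spread out. In the next theorem, $I$ may consist of a single index coprime to $d$.

\begin{theorem}\label{thm:few}
Let $a_0,\dots,a_{d-1}$ be independent, and let $I\subseteq\{1,\dots,d-1\}$ satisfy $\gcd(\{d\}\cup I)=1$. Then
\[
\P(f\text{ is reducible})\le\P(a_0=0)+2^{d+1}\,\E[\tau(a_0)]\,\max_{h\in I}\rho(a_h).
\]
\end{theorem}

The coefficients may also be polynomial functions of independent parameters.

\begin{theorem}\label{thm:param}
Let $a_0,t_1,\dots,t_m$ be independent, and let $a_j=F_j(a_0,t_1,\dots,t_m)$ for $0<j<d$, where the $F_j$ are polynomials of degree at most $L$. Let $0<h<d$ be coprime to $d$. Suppose that $t_m$ occurs only in $F_h$, and that $F_h$ has positive degree in $t_m$ whenever $a_0$ is given a nonzero value. Then
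\begin{equation}\label{eq:bound}
\P(f\text{ is reducible})\le\P(a_0=0)+2^{d+1}L\,\E[\tau(a_0)]\sum_{i=1}^m\rho(t_i).
\end{equation}
\end{theorem}

In \cite{PX} the law of $t_i$ is assumed to be $(C,2^dL)$-uniform on a set of size $k_i$. This means that every set $T$ of at most $2^dL$ points has probability at most $C|T|/k_i$. Taking $T$ to be a point gives $\rho(t_i)\le C/k_i$, which is all that is needed to recover their bounds from ours.

\subsection{Strategy}
Like \cite{PX}, we start from Rivin's observation: if $f$ is reducible, then for some $0<k<d$ a product of $k$ roots is a divisor $b$ of $a_0$. The rest is shortened in three places.

First, the criterion needs only that a nonzero polynomial in one variable has few roots. We begin at one parameter point where $b$ is not such a product, and randomize its coordinates in turn. This takes the place of the multivariate resolvent and the weighted Schwartz--Zippel lemma of \cite{PX}. Both devices used in this step are known. The exterior power of the companion matrix appears in \cite{Rivin}, and the exchange of coordinates is the hybrid argument by which Atserias and Tzameret \cite{AT} prove the Schwartz--Zippel lemma.

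Second, and this is the main saving, non-degeneracy can be checked without locating or counting any roots. If $a_h=R^{h(d-h)}$ is large, the equation $f(\alpha)=0$ shows directly that $|\alpha|$ has order $R^h$ or $R^{h-d}$. These are the two scales found in \cite{PX}, and they are familiar as the slopes of a Newton polygon. Our point is that the two exponents agree modulo $d$. A product of $k$ roots therefore has exponent congruent to $hk$, however many roots there are at each scale. Both contour integrals of \cite{PX}, and the estimates on them, become unnecessary.

Third, this congruence excludes a given $k$ as soon as $d\nmid hk$, and we are free to choose $h$ after $k$. So Theorem~\ref{thm:few} is no harder for a general set $I$ than for one index. In \cite{PX} that case takes a further argument, given as a sketch, in which several coefficients tend to infinity at separated rates.

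\subsection{Organization of the Paper}
Section~\ref{sec:criterion} proves the general criterion. Section~\ref{sec:models} checks non-degeneracy, in Lemma~\ref{lem:nondeg}, and deduces the three theorems above. Outside estimates are used only for the specific distributions in Theorem~\ref{thm:examples}.

\subsection{Notation}
All random variables are discrete. The parameters $t_i$ may be complex, but the random polynomial $f$ is always assumed to lie in $\Z[x]$, and reducibility is over $\Z$. We write $X\ll Y$ or $X=O(Y)$ if $|X|$ is at most a constant times $Y$, and $X\asymp Y$ if $X\ll Y\ll X$.

\section{The general criterion for irreducibility}\label{sec:criterion}

We need one definition and one lemma before stating the criterion.

\begin{definition}
Let $q\in\C[x]$ be monic of degree $d$, with roots $\alpha_1,\dots,\alpha_d$ listed with multiplicity, and let $0<k<d$. The \emph{$k$-products} of $q$ are the numbers $\alpha_{i_1}\cdots\alpha_{i_k}$ with $i_1<\dots<i_k$.
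\end{definition}

\begin{lemma}\label{lem:line}
Let $q_u(x)$ be monic of degree $d$, with coefficients that are polynomials in $u$ of degree at most $L$, and let $b\in\C$. If $b$ fails to be a $k$-product of $q_u$ for one $u\in\C$, then it is a $k$-product of $q_u$ for at most $L\binom dk$ values of $u$.
\end{lemma}

\begin{proof}
Let $A_u$ be the companion matrix of $q_u$. Its eigenvalues are the roots of $q_u$, so triangularizing it shows that the eigenvalues of $\bigwedge^kA_u$ are the $k$-products. We are thus counting the zeros of $\det(b\,\mathrm{Id}-\bigwedge^kA_u)$, which by assumption is a nonzero polynomial in $u$. The entries of $\bigwedge^kA_u$ are the $k\times k$ minors of $A_u$. They have degree at most $L$, since $u$ occurs in only one column of $A_u$. Hence the determinant has degree at most $L\binom dk$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $F:\C^{m+1}\to\C^{d-1}$ be a polynomial map of degree at most $L$. For $a\in\Z$ and $s\in\C^m$, put
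\[
f_{a,s}(x)=x^d+F_{d-1}(a,s)x^{d-1}+\dots+F_1(a,s)x+a.
\]
Let $a_0,t_1,\dots,t_m$ be independent, and let $f=f_{a_0,(t_1,\dots,t_m)}\in\Z[x]$. Assume the following non-degeneracy condition.
\begin{itemize}
\item[$(*)$] For each nonzero value $a$ of $a_0$, each positive or negative divisor $b$ of $a$, and each $0<k<d$, there is $s\in\C^m$ such that $b$ is not a $k$-product of $f_{a,s}$.
\end{itemize}
Then the bound \eqref{eq:bound} holds.
\end{theorem}

This contains \cite[Theorem 2.3]{PX}. The hypothesis there is that the product $\prod_{i_1<\dots<i_k}(b-\alpha_{i_1}\cdots\alpha_{i_k})$, formed from the roots of $f_{a,s}$, does not vanish identically in $s$, and this gives $(*)$. With $\rho(t_i)\le C/k_i$, the last term of \eqref{eq:bound} is at most $2C2^dL\,\E[\tau(a_0)]\sum_i1/k_i$. The corresponding term in \cite{PX} is $d$ times this.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
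Condition on $a_0=a\ne0$. If $f$ is reducible, it has a monic factor $g\in\Z[x]$ of some degree $0<k<d$, and $(-1)^kg(0)$ is a $k$-product of $f$ that divides $a$. Therefore
\begin{equation}\label{eq:union}
\P(f\text{ is reducible})\le\sum_{k=1}^{d-1}\sum_{b\mid a}\P(b\text{ is a $k$-product of }f),
\end{equation}
where the inner sum has $2\tau(a)$ terms.

Fix $k$ and $b$, and take $s$ from $(*)$. For $0\le i\le m$, let $E_i$ be the event that $b$ is a $k$-product of $f_{a,(t_1,\dots,t_i,s_{i+1},\dots,s_m)}$. Then $E_0$ is empty and $E_m$ is the event in \eqref{eq:union}. Given any $t_1,\dots,t_{i-1}$ for which $E_{i-1}$ fails, Lemma~\ref{lem:line} applies to the $i$th coordinate, with $u=s_i$ as the required value. So $E_i$ holds for at most $L\binom dk$ values of $t_i$. By independence,
\[
\P(E_m)\le\sum_{i=1}^m\P(E_i\setminus E_{i-1})\le L\binom dk\sum_{i=1}^m\rho(t_i).
\]
Insert this in \eqref{eq:union}, use $\sum_k\binom dk\le2^d$, and average over $a_0$.
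\end{proof}

\section{Applications to models of random polynomials}\label{sec:models}

\subsection{The constant coefficient}
The law of $a_0$ enters our bounds only through $\P(a_0=0)$ and $\E[\tau(a_0)]$. If $a_0$ is supported on nonzero integers with at most $s$ positive divisors, the first is $0$ and the second is at most $s$.

For polynomial values we use, as in \cite{PX}, a theorem of van der Corput \cite{vdC}. For each nonzero $P\in\Z[x]$ there is $c(P)$ such that
\[
\sum_{|n|\le H}\tau(P(n))\ll_P H(\log H)^{c(P)}\qquad(H\ge3).
\]
A nonconstant $P$ takes at least $(2H+1)/\deg P$ distinct values at the integers $|n|\le H$. If $a_0$ is uniform on these values, it follows that
\begin{equation}\label{eq:divisors}
\P(a_0=0)\le\frac{\deg P}{2H+1},\qquad\E[\tau(a_0)]\le(\log H)^{C(P)},
\end{equation}
where the implied constant has been absorbed into the exponent. For constant $P$ both bounds are immediate. Substituting these two models in Theorem~\ref{thm:param} gives the two special cases listed in \cite[Theorem 1.5]{PX}.

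\subsection{The remaining coefficients}
The next lemma supplies all the non-degeneracy that we need.

\begin{lemma}[Non-degeneracy]\label{lem:nondeg}
Let $0<h,k<d$ with $d\nmid hk$. Let $q\in\C[x]$ be monic of degree $d$ with $q(0)\ne0$, and let $b\ne0$. Then $b$ is a $k$-product of $q(x)+ux^h$ for at most $\binom dk$ values of $u\in\C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:line}, it is enough to find one $u$ for which $b$ is not a $k$-product. Take $u=R^{h(d-h)}$ with $R>0$ large; implied constants will not depend on $R$. Each root $\alpha$ of $q(x)+ux^h$ is nonzero and satisfies
\[
|q(\alpha)/\alpha^h|=R^{h(d-h)}.
\]
Fix $r>1$ such that $|q(z)/z^h|\asymp|z|^{d-h}$ for $|z|\ge r$ and $|q(z)/z^h|\asymp|z|^{-h}$ for $0<|z|\le1/r$. On the annulus in between, $q(z)/z^h$ is bounded, so no root lies there once $R$ is large. Hence
\[
|\alpha|\asymp R^{h}\qquad\text{or}\qquad|\alpha|\asymp R^{h-d}.
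\]
Every $k$-product therefore has modulus $\asymp R^{hk-jd}$ for some integer $0\le j\le k$. The exponent is nonzero because $d\nmid hk$, so for large $R$ this modulus is not $|b|$.
\end{proof}

\begin{remark}
The arithmetic hypothesis cannot be dropped from Lemma~\ref{lem:nondeg} or from Theorem~\ref{thm:few}. For $d=4$ and $h=k=2$, every integer $n$ gives a factorization
\[
x^4+(2-n^2)x^2+1=(x^2+nx+1)(x^2-nx+1).
\]
\end{remark}

We can now deduce the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:param}]
We check $(*)$ and apply Theorem~\ref{thm:main}. Given $a$, $b$ and $k$, choose $s_1,\dots,s_{m-1}$ so that $F_h(a,s_1,\dots,s_m)$ is a nonconstant polynomial in $s_m$. As $s_m$ varies, the coefficient of $x^h$ in $f_{a,s}$ takes infinitely many values and the other coefficients do not move. Since $\gcd(h,d)=1$, we have $d\nmid hk$, so Lemma~\ref{lem:nondeg} provides a suitable $s_m$.
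\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Case (1). Apply Theorem~\ref{thm:param} with $m=L=h=1$ after conditioning on $a_2,\dots,a_{d-1}$, and use \eqref{eq:divisors}.

Case (2). Put $\sigma^2=Hp(1-p)$, so that $\sigma\to\infty$. We use the standard estimates $\rho(a_j)\ll1/\sigma$ and $\tau(n)\ll|n|^{1/10}$. Applying Theorem~\ref{thm:param} as in Case (1), and then Jensen's inequality, gives
\[
\P(f\text{ is reducible})\ll(Hp)^{1/10}/\sigma.
\]
This tends to $0$ if $p\le1/2$ or $H(1-p)\ge\sqrt H$.

In the remaining range $\E[\tau(a_0)]$ need not be $o(\sigma)$, so we add a direct argument; this range is not treated separately in \cite{PX}. By Markov's inequality, with probability $1-o(1)$ every $a_j$ lies in $[H-H^{3/4},H]$. The monic polynomial $x^df(1/x)/a_0$ is then within $o(1)$ of $x^d+\dots+x$ in each coefficient. By continuity of roots, for large $H$ all but one of the $d$ roots of $f$ satisfy $|\alpha^d-1|<1$. If $f$ is reducible, some nonconstant monic factor $g\in\Z[x]$ has only such roots. The product of $\alpha^d-1$ over the roots of $g$ is an integer of modulus less than $1$, so $f$ vanishes at a $d$th root of unity. Given $a_1,\dots,a_{d-1}$, this allows at most $d$ values of $a_0$, and so has probability $O(1/\sigma)$.

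Case (3). After substitution, $a_i$ is a polynomial in $a_0,t_1,\dots,t_i$ of degree at most $L^i$. For fixed $a_0\ne0$ it has positive degree in $t_i$, by induction on $i$. Indeed, each of $a_1,\dots,a_{i-1}$ involves a new variable, so they are algebraically independent, and the leading coefficient of $P_i$ in $t_i$ stays nonzero when they are substituted. Now apply Theorem~\ref{thm:param} with $h=m=d-1$ and degree bound $L^{d-1}$, and use \eqref{eq:divisors}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Condition on $a_0=a\ne0$, and fix $k$ and $b$ in \eqref{eq:union}. Some $h\in I$ satisfies $d\nmid hk$, since otherwise $d$ would divide $k\gcd(\{d\}\cup I)=k$. Condition further on every coefficient except $a_h$. By Lemma~\ref{lem:nondeg}, $b$ is a $k$-product of $f$ with probability at most $\binom dk\rho(a_h)$. Sum over $b$ and $k$, and average over $a_0$.
\end{proof}

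\end{document}
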